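\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\DLP}{\mathsf{DLP}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}

\title{Proper varieties of distributive $\ell$-pregroups have periodic idempotents, but need not be periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a proper variety of distributive $\ell$-pregroups need not be periodic, so the main theorem of a recent preprint of Galatos and Santschi is false as stated. We then give a short proof of a corrected theorem: a variety of distributive $\ell$-pregroups is proper if and only if, for some $n$, all idempotents of its members are $n$-periodic. The proof needs only the representation by maps on a discrete chain. We also recover the original statement for several classes of algebras, including the subalgebras of $\m F(\ZZ)$, correct the decomposition of the subvariety lattice deduced from it, and reprove its application to joins of periodic varieties.
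\end{abstract}

\section{Introduction}

An \emph{$\ell$-pregroup} is a monoid with a lattice order preserved by multiplication, together with two unary operations ${}^\ell$ and ${}^r$ subject to
\[
a^\ell a\le 1\le aa^\ell \qquad\text{and}\qquad aa^r\le 1\le a^ra .
\]
Those with a distributive lattice form a variety $\DLP$, and we call a subvariety \emph{proper} if it differs from $\DLP$. The basic examples are the algebras $\m F(\m\Omega)$ of maps on a chain $\m\Omega$, recalled in Section~\ref{s:prelim}. Galatos and Hor\v{c}\'ik \cite{GH} embedded every member of $\DLP$ in such an algebra. Galatos and Gallardo \cite{GG1} showed that lexicographic products $\m\Omega=\m J\lex\ZZ$ suffice, and that $\m F(\ZZ)$ generates $\DLP$.

For $m\ge0$ write $a^{[m]}=a^{\ell^{2m}}$ and $a^{[-m]}=a^{r^{2m}}$. Given $n\in\ZZ^+$, an element $a$ is \emph{$n$-periodic} if $a^{\ell^n}=a^{r^n}$, or equivalently $a^{[n]}=a$. The equation $x^{[n]}\approx x$ defines a variety $\LP_n$, which lies in $\DLP$ by \cite{GJ}. An element is \emph{periodic} if it is $n$-periodic for some $n$, and an algebra or variety is \emph{periodic} if it lies in some $\LP_n$.

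The main theorem of Galatos and Santschi \cite[Theorem~6.4]{GS2} asserts that every non-periodic distributive $\ell$-pregroup generates $\DLP$; equivalently, that every proper variety is periodic. We set out to simplify its proof. However, \emph{the assertion is false, so it cannot be proved at full strength}. Let $\IP_n$ be the subvariety of $\DLP$ defined by
\[
(x^\ell x)^{[n]}\approx x^\ell x .
\]
In Section~\ref{s:example} we show that $\IP_n$ is proper and non-periodic for every $n\ge2$, and we locate the faulty step in \cite{GS2}. The reason is that different copies of $\ZZ$ in $\m J\lex\ZZ$ can carry different periods. A map that sends one such copy to another is not periodic, but an idempotent cannot do this.

What is true is that \emph{a variety is proper if and only if it is contained in some $\IP_n$}. Our proof rests on a dichotomy, given in Section~\ref{s:dichotomy}, according to how many points a member of $\m L\le\m F(\m J\lex\ZZ)$ can identify. If this number is bounded, then $\m L$ commutes with a map that translates each copy of $\ZZ$. If it is unbounded, then an explicit formula realizes in $\m L$ every order-preserving partial map on every finite chain, and in Section~\ref{s:simulation} we deduce that $\m L$ generates $\DLP$. Section~\ref{s:main} contains the corrected theorem and its consequences. Section~\ref{s:app} shows that the axiomatization of $\bigvee_{k=1}^n\LP_k$ in \cite{GS2} remains valid.

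The closest earlier work is \cite{GS2} itself. Its Corollary~2.5 and Sections~5 and~6 argue that an algebra whose positive idempotents have no common period generates $\DLP$. Our counterexample does not affect that implication, which is essentially the harder half of the corrected theorem and should be credited to its authors. The proof given here is different. It uses no wreath products, no generation theorems, none of the structure theory of periodic algebras from \cite{GG2,GS1}, and no result of \cite{GS2}.

Several ideas are borrowed. Composing with a map that collapses a longest possible interval, which underlies Lemma~\ref{l:bounded}, occurs for $\m F(\ZZ)$ in \cite[Lemma~4.1]{GS2}. The commuting translation is analogous to McCleary's period of an ordered permutation group \cite{Mc}. The maps $c_y$ in Lemma~\ref{l:interpolation} generalize the term $x^{\ell\ell\ell}x$ used in \cite{GS1,GS2}. Section~\ref{s:simulation} is a short form of the diagram method of Holland and McCleary \cite{HM}, as adapted to $\ell$-pregroups in \cite{GG1}, and it takes the place of the simulations of \cite{GS2}.

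\section{Preliminaries}\label{s:prelim}

We write $\vr(\m L)$ for the variety generated by $\m L$. For a map $f$ on a chain $\m\Omega$, the \emph{dual residual} $f^\ell$ and the \emph{residual} $f^r$, when they exist, are determined by
\[
f^\ell(y)\le x\iff y\le f(x),\qquad\qquad x\le f^r(y)\iff f(x)\le y .
\]
The maps to which both operations can be applied any number of times are order-preserving. Under composition and the pointwise order they form a distributive $\ell$-pregroup $\m F(\m\Omega)$; see \cite{GG1}.

A \emph{discrete chain} is a product $\m J\lex\ZZ$, where $\m J$ is a chain and pairs are compared first by their $J$-coordinate. Its \emph{blocks} are the sets $\{j\}\times\ZZ$, and we put $(j,k)+m=(j,k+m)$. A map is \emph{local} if it sends every block into itself. From now on $\m\Omega$ denotes a discrete chain. The following is the only outside result needed for the corrected theorem.

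\begin{theorem}[{\cite[Section~2]{GG1}}]\label{t:rep}
Every distributive $\ell$-pregroup embeds in $\m F(\m\Omega)$ for some discrete chain $\m\Omega$.
\end{theorem}

On a discrete chain the definitions give
\begin{equation}\label{e:res}
\begin{aligned}
f^\ell(x)=y&\iff f(y-1)<x\le f(y),\\
f^r(x)=y&\iff f(y)\le x<f(y+1).
\end{aligned}
\end{equation}
The next lemma is known (see \cite{GG1,GG2}). We include a proof so that the counterexample can be checked from the definitions.

\begin{lemma}\label{l:shift}
If a map $f$ on $\m\Omega$ has a dual residual, then $f\in F(\m\Omega)$ and
\[
f^{[m]}(x)=f(x-m)+m\qquad\text{for all }m\in\ZZ,\ x\in\Omega .
\]
In particular, $f$ is $n$-periodic if and only if $f(x+n)=f(x)+n$ for all $x$.
\end{lemma}

\begin{proof}
For any map $h$ put $h_m(x)=h(x-m)+m$. We have
\[
f_1(x)\le y\iff f(x-1)<y\iff x-1<f^\ell(y)\iff x\le f^\ell(y),
\]
so $f_1$ is the dual residual of $f^\ell$. Conjugation by the order automorphism $x\mapsto x+m$ preserves dual residuals. Hence each member of the doubly infinite sequence $\dots,f_0,(f^\ell)_0,f_1,(f^\ell)_1,\dots$ is the dual residual of the preceding one.
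\end{proof}

A \emph{fiber} of a map is a nonempty preimage of a point. The fiber of $g\in F(\m\Omega)$ containing $x$ is the interval $[g^\ell g(x),\,g^rg(x)]$. Thus $g^\ell g$ and $g^rg$ are idempotent: they send each point to the bottom and to the top of its fiber, respectively.

For $q\in\ZZ^+$ define $d_q\in F(\ZZ)$ by $d_q(k)=q\lfloor k/q\rfloor$; its dual residual is $k\mapsto q\lceil k/q\rceil$. Then $d_q^\ell d_q=d_q$, and $d_q$ is $n$-periodic exactly when $q\mid n$. Taking $q=n+1$ gives the following.

\begin{lemma}\label{l:proper}
For every $n\in\ZZ^+$ we have $\m F(\ZZ)\notin\IP_n$, so $\IP_n$ is proper.
\end{lemma}

\section{Period functions and a counterexample}\label{s:example}

A \emph{period function} is a map $p\colon\Omega\to\ZZ^+$ that is constant on each block. It determines an order automorphism $\tau_p(x)=x+p(x)$ of $\m\Omega$. Conjugation by $\tau_p$ is an automorphism of $\m F(\m\Omega)$, so the set of its fixed points,
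\[
F_p(\m\Omega)=\{f\in F(\m\Omega): f\tau_p=\tau_pf\},
\]
forms a subalgebra $\m F_p(\m\Omega)$. If $p$ has the constant value $n$, this is the algebra $\m F_n(\m\Omega)$ of all $n$-periodic maps. In general, $f\in F_p(\m\Omega)$ commutes with all powers of $\tau_p$, that is,
\begin{equation}\label{e:commute}
f\bigl(x+k\,p(x)\bigr)=f(x)+k\,p(f(x))\qquad\text{for all }k\in\ZZ,\ x\in\Omega .
\end{equation}

\begin{lemma}\label{l:period}
Let $p$ be a period function whose values divide $n$, and let $f\in F_p(\m\Omega)$.
\begin{enumerate}
\item $f$ maps each block into a block, and each fiber of $f$ lies in one block.
\item If $p(f(x))=p(x)$ for all $x$, then $f$ is $n$-periodic. Otherwise $f$ is not periodic.
\item If $f$ is idempotent, then $f$ is local and $n$-periodic.
\end{enumerate}
Consequently $\m F_p(\m\Omega)\in\IP_n$.
\end{lemma}

\begin{proof}
(i) A point $y$ in the block of $x$ lies between $x-kp(x)$ and $x+kp(x)$ for some $k$, so by \eqref{e:commute} $f(y)$ lies in the block of $f(x)$. If $y$ is in a higher block than $x$, then $f(y)\ge f(x+p(x))>f(x)$.

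(ii) For the first claim take $k=n/p(x)$ in \eqref{e:commute}. For the second, if $f$ is $m$-periodic, then $k=m$ gives $f(x)+mp(x)=f(x)+mp(f(x))$, so $p(f(x))=p(x)$.

(iii) The points $x$ and $f(x)$ lie in the same fiber of $f$, hence in the same block by (i). So $f$ is local, and (ii) applies.

The last assertion follows because $g^\ell g$ is idempotent for every $g$.
\end{proof}

\begin{theorem}\label{t:counter}
For every $n\ge2$, the proper variety $\IP_n$ is not periodic. In particular, there is a non-periodic distributive $\ell$-pregroup that does not generate $\DLP$.
\end{theorem}

\begin{proof}
On $\m\Omega=\ZZ\lex\ZZ$ define
\[
p(j,k)=\begin{cases}1&\text{if }j\le0,\\ n&\text{if }j\ge1,\end{cases}
\qquad\qquad
w(j,k)=\begin{cases}(1,nk)&\text{if }j=0,\\ (j+1,k)&\text{if }j\ne0.\end{cases}
\]
The map $w$ has a dual residual, given by $w^\ell(1,k)=(0,\lceil k/n\rceil)$ and $w^\ell(j,k)=(j-1,k)$ for $j\ne1$. So $w\in F(\m\Omega)$ by Lemma~\ref{l:shift}. For $j\ne0$, the function $p$ takes the same value on blocks $j$ and $j+1$, so $w\tau_p$ and $\tau_pw$ agree on block $j$. On block $0$,
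\[
w\tau_p(0,k)=w(0,k+1)=(1,nk+n)=\tau_pw(0,k).
\]
Thus $w$ belongs to $\m F_p(\m\Omega)$. This algebra lies in $\IP_n$ by Lemma~\ref{l:period}, and $\IP_n$ is proper by Lemma~\ref{l:proper}. But for every $m\ge1$,
\[
w^{[m]}(0,0)=w(0,-m)+m=(1,m-nm)\ne(1,0)=w(0,0),
\]
so $w$ is not periodic.
\end{proof}

\begin{remark}\label{r:error}
The error in \cite{GS2} is in the proof of its Proposition~4.5. There a map $f>1$ is written as $f(j,k)=(\widetilde f(j),\overline f_j(k))$, and Lemma~4.4 of that paper is applied to a component $\overline f_j\in F(\ZZ)$. That lemma requires $\overline f_j>1$, which does not follow from $f>1$ when $\widetilde f(j)>j$. Our $w$ satisfies all hypotheses of the proposition, but its component $h=\overline w_0\colon k\mapsto nk$ is not above the identity. The conclusion of the lemma does fail for $h$: although $h$ is not $n$-periodic, each of the maps
\[
h^{[i]}h^\ell(k)=n\lceil k/n\rceil+(1-n)i\qquad(i\in\ZZ)
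\]
is $n$-periodic. The example refutes Proposition~4.5, Lemma~4.6, Theorem~6.4 and Corollary~6.5 of \cite{GS2}, as well as the decomposition stated in its Remark~6.7.
\end{remark}

\section{The dichotomy}\label{s:dichotomy}

We say that $\m L\le\m F(\m\Omega)$ has \emph{bounded fibers} if there is $N\in\ZZ^+$ such that every fiber of every member of $\m L$ has at most $N$ points. In this section we show that bounded fibers yield a period function, while a single large fiber yields all order-preserving partial maps on a large interval.

\begin{lemma}\label{l:bounded}
Suppose that all fibers of members of $\m L\le\m F(\m\Omega)$ have at most $N$ points. Then
\[
p(x)=\min\{q\in\ZZ^+: g(x)<g(x+q)\text{ for all }g\in L\}
\]
is a period function with values at most $N$, and $\m L\le\m F_p(\m\Omega)$.
\end{lemma}

\begin{proof}
No member of $\m L$ is constant on $[x,x+N]$, so $p(x)$ exists and is at most $N$. By Lemma~\ref{l:shift}, $g(x)<g(x+q)$ is equivalent to $g^{[m]}(x+m)<g^{[m]}(x+m+q)$. Since $g\mapsto g^{[m]}$ permutes $L$, we get $p(x+m)=p(x)$, so $p$ is a period function.

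Put $\tau=\tau_p$. Then $\tau(x)$ is the least $y\in\Omega$ such that $g(x)<g(y)$ for all $g\in L$. Fix $f\in L$. For every $g\in L$ we have $gf\in L$, and so $g(f(x))<g(f\tau(x))$. Hence $\tau f\le f\tau$. The same holds with $f^r$ in place of $f$, and therefore
\[
f\tau\le f\tau f^rf\le ff^r\tau f\le\tau f .
\]
Thus $f\tau=\tau f$.
\end{proof}

\begin{lemma}\label{l:interpolation}
Suppose that a member $g$ of $\m L\le\m F(\m\Omega)$ has a fiber $[a,b]$ with at least $N$ points, possibly infinitely many, and let $I=\{a,a+1,\dots,a+N-1\}$. Then every order-preserving map $\varphi\colon D\to I$ with $D\subseteq I$ extends to a member of $\m L$.
\end{lemma}

\begin{proof}
Put $d=g^\ell g$ and $u=g^rg$. On $[a,b]$ these maps are constant, with values $a$ and $b$ respectively. Moreover $x\le u(x)<a$ for $x<a$, and $d(x)>b$ for $x>b$. For $y=a+m\in I$ define members of $\m L$ by
\[
c_y=d^{[m]}u,\qquad\qquad
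h_y=\begin{cases}u&\text{if }m=0,\\ d\,u^{[m]}&\text{if }m>0.\end{cases}
\]
On $I$, the first is a constant and the second is a step at $y$. Indeed, let $x\in I$.
\begin{itemize}
\item Since $a\le b-m\le b$, we have $c_y(x)=d(b-m)+m=y$.
\item If $x<y$, then $m>0$ and $x-m<a$. So $x\le u^{[m]}(x)<y$, and $h_y(x)=a$.
\item If $x\ge y$, then $x-m\in[a,b]$. So $u^{[m]}(x)=b+m$, and $h_y(x)\ge b$.
\end{itemize}
Hence, for $y\in D$, the map $h_y\wedge c_{\varphi(y)}$ sends $x\in I$ to $\varphi(y)$ if $x\ge y$, and to $a$ otherwise. As $\varphi$ is order-preserving,
\[
d\vee\bigvee_{y\in D}\bigl(h_y\wedge c_{\varphi(y)}\bigr)
\]
is a member of $\m L$ that agrees with $\varphi$ on $D$.
\end{proof}

\section{Simulating failures of equations}\label{s:simulation}

By \eqref{e:res}, the failure of an equation on a discrete chain is witnessed by finitely many points. Lemma~\ref{l:interpolation} lets us copy these points into a large fiber.

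\begin{proposition}\label{p:unbounded}
If $\m L\le\m F(\m\Omega)$ does not have bounded fibers, then $\vr(\m L)=\DLP$.
\end{proposition}

\begin{proof}
Let $t_1\approx t_2$ be an equation that fails in $\DLP$; we show that it fails in $\m L$. By Theorem~\ref{t:rep} there are a discrete chain $\m\Delta$, a tuple $\m f=(f_1,\dots,f_k)$ in $F(\m\Delta)$ and $z\in\Delta$ with $t_1(\m f)(z)\ne t_2(\m f)(z)$. For each term $t$ in these $k$ variables and each $x\in\Delta$, define a finite set $S(t,x)\subseteq\Delta$ by recursion:
\begin{align*}
S(t,x)&=\{x,\,t(\m f)(x)\}&&\text{if $t$ is a variable or $1$,}\\
S(s\wedge t,x)=S(s\vee t,x)&=S(s,x)\cup S(t,x),\\
S(st,x)&=S(t,x)\cup S(s,\,t(\m f)(x)),\\
S(t^\ell,x)&=\{x\}\cup S(t,y-1)\cup S(t,y)&&\text{where }y=t(\m f)^\ell(x),\\
S(t^r,x)&=\{x\}\cup S(t,y)\cup S(t,y+1)&&\text{where }y=t(\m f)^r(x).
\end{align*}
By induction, $S(t,x)$ contains $x$ and $t(\m f)(x)$.

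Let $T=S(t_1,z)\cup S(t_2,z)$. Take an interval $I\subseteq\Omega$ as in Lemma~\ref{l:interpolation} with $N=|T|$, and let $\iota\colon T\to I$ be the order isomorphism. If both $y$ and $y+1$ are in $T$, then they are adjacent in $T$, so $\iota(y+1)=\iota(y)+1$. The lemma provides a tuple $\m g=(g_1,\dots,g_k)$ in $L$ with $g_i(\iota(x))=\iota(f_i(x))$ whenever $x,f_i(x)\in T$. We show by induction on $t$ that
\begin{equation}\label{e:copy}
t(\m g)(\iota(x))=\iota\bigl(t(\m f)(x)\bigr)\qquad\text{whenever }S(t,x)\subseteq T.
\end{equation}
This is clear for variables and for $1$. It passes to meets and joins because $\iota$ is an order isomorphism, and to products by two uses of the induction hypothesis. For $t^\ell$, let $y=t(\m f)^\ell(x)$. By \eqref{e:res} we have $t(\m f)(y-1)<x\le t(\m f)(y)$. These three points lie in $T$, as do $y-1$ and $y$. Applying $\iota$ and the induction hypothesis gives
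\[
t(\m g)(\iota(y)-1)<\iota(x)\le t(\m g)(\iota(y)),
\]
so $t(\m g)^\ell(\iota(x))=\iota(y)$ by \eqref{e:res}. For $t^r$ and $y=t(\m f)^r(x)$, the same steps give $t(\m g)(\iota(y))\le\iota(x)<t(\m g)(\iota(y)+1)$, so $t(\m g)^r(\iota(x))=\iota(y)$.

Since $\iota$ is injective, \eqref{e:copy} shows that $t_1(\m g)$ and $t_2(\m g)$ differ at $\iota(z)$.
\end{proof}

\section{Proper subvarieties of $\DLP$}\label{s:main}

We can now prove the corrected theorem. By Theorem~\ref{t:rep}, it applies to every distributive $\ell$-pregroup.

\begin{theorem}\label{t:main}
For $\m L\le\m F(\m\Omega)$ the following are equivalent.
\begin{enumerate}
\item $\vr(\m L)\ne\DLP$.
\item $\m L$ has bounded fibers.
\item $\m L\le\m F_p(\m\Omega)$ for some bounded period function $p$.
\item For some $n$, every idempotent of $\m L$ is $n$-periodic.
\item For some $n$, $\m L\in\IP_n$.
\end{enumerate}
\end{theorem}

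\begin{proof}
Proposition~\ref{p:unbounded} gives (i)$\Rightarrow$(ii), and Lemma~\ref{l:bounded} gives (ii)$\Rightarrow$(iii). For (iii)$\Rightarrow$(iv), apply Lemma~\ref{l:period} with $n$ the least common multiple of the values of $p$. Since every $g^\ell g$ is idempotent, (iv) implies (v). Finally, (v) implies (i) by Lemma~\ref{l:proper}.
\end{proof}

Every variety is generated by a single algebra, so we obtain the following.

\begin{corollary}\label{c:varieties}
A subvariety of $\DLP$ is proper if and only if it is contained in $\IP_n$ for some $n$.
\end{corollary}

By Theorem~\ref{t:main} and Lemma~\ref{l:period}(ii), the counterexamples to the statement of \cite{GS2} are, up to isomorphism, exactly those subalgebras of some $\m F_p(\m\Omega)$, with $p$ bounded, in which some element sends a block to a block with a different value of $p$. In particular, the statement holds in the following cases.

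\begin{corollary}\label{c:original}
Let $\m L\le\m F(\m\Omega)$ be generated by elements each of which is periodic, idempotent or local. If $\m L$ is not periodic, then $\vr(\m L)=\DLP$. In particular, every non-periodic subalgebra of $\m F(\ZZ)$ generates $\DLP$.
\end{corollary}

\begin{proof}
If $\vr(\m L)\ne\DLP$, then $\m L\le\m F_p(\m\Omega)$, where all values of $p$ divide some $n$. By Lemma~\ref{l:period} each generator is $n$-periodic, so $\m L\le\m F_n(\m\Omega)$.
\end{proof}

Next we correct the decomposition of the subvariety lattice in \cite[Remark~6.7]{GS2}. The lower endpoints, which come from \cite{GS1}, stay the same, and the upper endpoints $\LP_n$ are replaced by $\IP_n$. Let $\mathsf B_n$ be the variety generated by the algebras $\m F_q(\ZZ)$, where $q>1$ ranges over the prime powers dividing $n$. Thus $\mathsf B_1$ is trivial and $\mathsf B_n\subseteq\IP_n$.

\begin{corollary}\label{c:intervals}
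Every proper subvariety of $\DLP$ lies in exactly one of the intervals $[\mathsf B_n,\IP_n]$, $n\in\ZZ^+$.
\end{corollary}

\begin{proof}
Write the variety as $\vr(\m L)$ with $\m L\le\m F(\m\Omega)$. By Theorem~\ref{t:main} we may take $p$ as in Lemma~\ref{l:bounded}. Let $n$ be the least common multiple of its values, so that $\m L\in\IP_n$. Each prime power dividing $n$ divides a value of $p$, and $\m F_{q'}(\ZZ)\le\m F_q(\ZZ)$ when $q'\mid q$. So to get $\mathsf B_n\subseteq\vr(\m L)$, it suffices to show that $\m F_q(\ZZ)\in\vr(\m L)$ whenever $q=p(x)>1$.

By the minimality of $p(x)$, some $g\in L$ satisfies $g(x)=g(x+q-1)$. Since $p(x-1)=q$, we also have $g(x-1)<g(x)$. Hence $g^\ell g$ sends $[x,x+q-1]$ to $x$, and \eqref{e:commute} gives $g^\ell g(x+k)=x+d_q(k)$ for all $k$. By \eqref{e:res}, the local members of $\m L$ form a subalgebra, and restriction to the block of $x$ is a homomorphism from it onto some $\m K\le\m F(\ZZ)$, where we identify $x+k$ with $k$. As $g^\ell g$ is local by Lemma~\ref{l:period}(iii), we have $d_q\in K$.

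That $d_q$ generates $\m F_q(\ZZ)$ is a special case of \cite[Theorem~3.18]{GS1}, and can be seen directly. The map $e=d_q^{[1]}d_q^rd_q$ is $k\mapsto d_q(k)+1$, so $\bigvee_{i=0}^{q-1}e^{[i]}$ is $k\mapsto k+1$. Thus $K$ contains all translations. Every $f\in F_q(\ZZ)$ satisfies
\[
f(k)=\max_{0\le i<q}f\bigl(i+d_q(k-i)\bigr)=\max_{0\le i<q}\bigl(f(i)+d_q(k-i)\bigr),
\]
and therefore lies in $K$.

For uniqueness, suppose that $\mathsf B_n\subseteq\IP_m$. Then $d_q=d_q^\ell d_q$ is $m$-periodic for every prime power $q$ dividing $n$, so $n\mid m$. By symmetry, the intervals for $n$ and $m$ meet only if $n=m$.
\end{proof}

\begin{remark}
The decision procedure of \cite[Remark~6.6]{GS2} can be repaired in the same way. Given an equation $\varepsilon$, search for a derivation of $\varepsilon$ from the axioms of $\DLP$. At the same time, search for a derivation of the defining equation of some $\IP_n$ from those axioms and $\varepsilon$. By Corollary~\ref{c:varieties}, exactly one of the searches succeeds.
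\end{remark}

\section{An application of period functions}\label{s:app}

Let $\sigma_n(x)=x\wedge x^{[1]}\wedge\dots\wedge x^{[n-1]}$. The next statement answers a question from \cite{GS1}. It appears as Proposition~7.6 of \cite{GS2}, where its proof relies on the periodicity of proper varieties. It follows instead from Lemma~\ref{l:bounded}.

\begin{proposition}
For each $n\in\ZZ^+$, the equation $\sigma_n(x)\sigma_n(x)^\ell\approx1$ defines $\bigvee_{k=1}^n\LP_k$ relative to $\DLP$.
\end{proposition}

\begin{proof}
Since $\LP_k\subseteq\DLP$ by \cite{GJ}, it suffices to consider algebras $\m L\le\m F(\m\Omega)$. For $f\in L$, Lemma~\ref{l:shift} gives
\begin{equation}\label{e:sigma}
\sigma_n(f)(x)=\min_{0\le i<n}\bigl(f(x-i)+i\bigr).
\end{equation}
If $f$ is $k$-periodic with $k\le n$, then $h=\sigma_n(f)$ is the meet of all $f^{[i]}$, $i\in\ZZ$, so $h^{[1]}=h$. Hence $h^\ell=h^r$ and $1\le hh^\ell=hh^r\le1$.

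Conversely, suppose that $\m L$ satisfies the equation, so that $\sigma_n(f)$ is surjective for every $f\in L$. If some $g\in L$ had a fiber $[a,b]$ with more than $n$ points, then the image of $g^\ell g$ would omit $a+1,\dots,a+n$. By \eqref{e:sigma}, the image of $\sigma_n(g^\ell g)$ would then omit $a+n$. So Lemma~\ref{l:bounded} gives $\m L\le\m F_p(\m\Omega)$ with all values of $p$ at most $n$.

Let $f\in L$ and $h=\sigma_n(f)$. Since $h$ is order-preserving and surjective, $h(y+1)\le h(y)+1$ for all $y$. Hence
\[
h(x)+p(h(x))=h(x+p(x))\le h(x)+p(x).
\]
By \eqref{e:sigma} and Lemma~\ref{l:period}(i), $h(x)$ and $f(x)$ lie in the same block, so $p(f(x))\le p(x)$. Applying this to $f^\ell$ at the point $f(x)$, and using that $f^\ell f$ is local, we get $p(x)=p(f^\ell f(x))\le p(f(x))$.

Thus each set $\Omega_k=\{x:p(x)=k\}$, $1\le k\le n$, is a union of blocks that every member of $\m L$ maps into itself. Restriction to the nonempty sets $\Omega_k$ embeds $\m L$ in the product of the algebras $\m F_k(\m\Omega_k)\in\LP_k$.
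\end{proof}

\end{document}
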